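\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The edge of a planar jellium at arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the farthest particle of a planar Coulomb gas attracted by a uniformly charged disc with bounded excess charge. At the determinantal inverse temperature $\beta=2$, its modulus is known to have a heavy-tailed limit. We treat every $\beta>0$ and prove a phase transition at $\beta=4$. For $\beta<4$ the farthest particle stays at a macroscopic distance from the disc and has a power tail with an explicit exponent. For $\beta\geq4$ it falls onto the boundary, at distance of order $n^{-(\beta-4)/(2\beta-4)}$ when $\beta>4$. For $\beta<2$ we also prove that the outliers, and the largest modulus, converge in law. For one value of the excess charge the limit is a M\"obius invariant point process whose intensity is $4/\beta-1$ times that of the Bergman process. Uniqueness of the limit for $2<\beta<4$ remains open.
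\end{abstract}
\maketitle

\section{Introduction}

A Coulomb gas that almost neutralizes its background is only weakly confined, since a particle leaving the background feels a bounded net charge. At $\beta=2$ some particles do escape to macroscopic distances, as shown by Chafa\"i, Garc\'ia-Zelada and Jung \cite{CGJ} and by Butez and Garc\'ia-Zelada \cite{BG}. These outliers are universal \cite{BGNW}. All three works rely on the determinantal structure, and the question of other temperatures is raised in \cite{BGNW}. We show that outliers exist exactly when $\beta<4$.

The model and the results are stated in the remainder of this introduction. Section \ref{se:facts} establishes estimates valid at all temperatures, Section \ref{se:proofs} contains the proofs of the theorems, and Section \ref{se:hist} discusses earlier work and the origin of the tools.

\subsection{The jellium and its determinantal edge}

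By scaling we take the background on the open unit disc $D$. The uniform probability measure on $D$ generates the potential
\[
W(x)=\tfrac12(|x|^2-1)\one_{|x|\leq1}+\log|x|\,\one_{|x|>1}.
\]
The jellium with $n$ particles and background charge $\alpha=n+\kappa$ is the probability measure
\[
\dd P_n\propto\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^n\e^{-\beta\alpha W(x_i)}\,\dd x_1\cdots\dd x_n
\]
on $\mathbb C^n$. By \cite[Lemma 1.1]{CGJ} it exists if and only if
\[
s:=\beta(\kappa+1)-2>0,
\]
which we always assume. Let $M_n=\max_i|x_i|$. Theorem 1.4 of \cite{CGJ} states that for $\beta=2$ and $t\geq1$,
\begin{equation}\label{eq:CGJ}
\lim_{n\to\infty}\PP(M_n\leq t)=\prod_{k\geq0}\bigl(1-t^{-2(k+\kappa)}\bigr).
\end{equation}

\subsection{Main results}

Throughout, $n$ is large. The positive constants $c,C$, and those implied by $\asymp$, depend only on $\beta$ and on a compact subset of $(2/\beta-1,\infty)$ containing $\kappa$.

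\begin{theorem}[Phase transition at the edge]\label{th:transition}
Let $\beta>0$ and $s>0$. The following bounds hold uniformly in $t>1$.
\begin{enumerate}[(i)]
\item If $\beta<4$, then
\[
\PP(M_n>t)\asymp t^{-s},
\qquad\text{and}\qquad
\limsup_{n\to\infty}\PP(M_n\leq1+\eta)\leq\frac{C}{\log(1/\eta)}\quad\text{for }0<\eta\leq\tfrac12.
\]
\item If $\beta=4$, then
\[
\PP(M_n>t)\leq C\,\frac{\log\log n}{\log n}\,(1-1/t)^{-1}\,t^{-s}.
\]
\item If $\beta>4$, then
\[
\PP(M_n>t)\asymp\min\bigl\{1,\ n^{1-\beta/4}(1-1/t)^{1-\beta/2}\,t^{-s}\bigr\}.
\]
\end{enumerate}
In particular, $(M_n-1)_+\to0$ in probability if and only if $\beta\geq4$.
\end{theorem}

Theorem \ref{th:transition} is proved in Section \ref{se:transition}.

For $\beta<4$ the sequence $(M_n)$ is thus tight, and every limit law is carried by $(1,\infty)$ and has a tail of order $t^{-s}$. For $\beta>4$ the distance $M_n-1$ has order $n^{-(\beta-4)/(2\beta-4)}$. The theorem covers the neutral jellium $\kappa=0$, which exists only for $\beta>2$.

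The value $4$ has a simple interpretation. The density at the boundary is of order $n$. The gas in the disc acts as a conductor, so a particle at distance $d$ is attracted by its image, at a cost $(d\sqrt n)^{-\beta/2}$. The activity at macroscopic distances is then $n^{1-\beta/4}$.

\medskip

Let $\Sp$ be the Riemann sphere. We view the outliers $\{x_i:|x_i|>1\}$ as a point process on the disc $\Sp\setminus\overline D$, with the vague topology.

\begin{theorem}[Heavy-tailed limit]\label{th:limit}
Let $0<\beta<2$ and $\alpha=n+\kappa_n$ with $\kappa_n\to\kappa>2/\beta-1$. The outliers converge in law to a point process $\Pi_{\beta,\kappa}$, and $M_n$ converges in law to its largest modulus $M$. For fixed $\beta$, the laws of the processes $\Pi_{\beta,\kappa}$ are mutually absolutely continuous.

If $\kappa=4/\beta-1$, then $\Pi_{\beta,\kappa}$ is invariant under the M\"obius automorphisms of $\Sp\setminus\overline D$, its intensity is
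\[
\Bigl(\frac4\beta-1\Bigr)\frac{1}{\pi(|x|^2-1)^2},
\qquad\text{and}\qquad
\PP(M>t)\underset{t\to\infty}{\sim}\Bigl(\frac4\beta-1\Bigr)t^{-2}.
\]
\end{theorem}

Theorem \ref{th:limit} is proved in Sections \ref{se:cov}--\ref{se:limit}. At $\beta=2$ the corresponding limit is the Bergman process \cite{BG}.

\medskip

We close with two open problems. The first is the convergence of the whole sequence $(M_n)$ for $2<\beta<4$, the only range not covered by \eqref{eq:CGJ} and the two theorems. Our argument uses a positivity that fails for $\beta>2$. The second is the tail constant for general $\kappa$. A formal continuation of the one-point function of \cite{ZZ} suggests that for $\beta<4$,
\[
\lim_{t\to\infty}t^s\,\PP(M>t)=\frac{\Gamma(\beta/4)\,\Gamma(s/2+1-\beta/4)}{\Gamma(1-\beta/4)\,\Gamma(s/2+\beta/4)}.
\]
This agrees with \eqref{eq:CGJ} and with Theorem \ref{th:limit}, but we do not prove it in any other case.

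\section{Essential estimates at arbitrary temperature}\label{se:facts}

We write $\partial,\db$ for the Wirtinger derivatives, $B(z,r)$ for discs, and
\[
\varepsilon=n^{-1/2},\qquad \zeta=n^{1-\beta/4},\qquad \ell_z(x)=\log(2+|x-z|/\varepsilon).
\]

\subsection{Jelliums with external charges}

Let $\nu$ be a compactly supported positive measure of mass $|\nu|\leq2$, and let $L_\nu(x)=\int\log|x-y|\,\dd\nu(y)$. We denote by $P_{n,\kappa,\nu}$ the gas with density
\[
w=\frac1Z\prod_{i<j}|x_i-x_j|^\beta\prod_i\e^{\beta(L_\nu-\alpha W)(x_i)},\qquad \alpha=n+\kappa+|\nu|,
\]
and by $\rho$ its intensity, so that $\int\rho=n$. All constants are uniform in $\nu$. Given a particle at $z$, the other particles follow the Palm measure $P^z=P_{n-1,\kappa,\nu+\delta_z}$. The gas $P'=P_{n-1,\kappa+1,\nu}$ has the same one-body weight as $P_{n,\kappa,\nu}$. We write $\E^z$ and $\E'$ for the corresponding expectations, $Z'$ for the partition function of $P'$, and $\gamma=nZ'/Z$. Finally,
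\[
u(x)=\sum_j\log|x-x_j|-\alpha W(x),
\]
where the sum runs over the particles of the gas under consideration. Then
\begin{equation}\label{eq:rho}
\rho(z)=\gamma\,\e^{\beta L_\nu(z)}\,\E'\e^{\beta u(z)}.
\end{equation}

\begin{lemma}[Density and mean potential]\label{le:local}
Under $P_{n,\kappa,\nu}$ we have $\rho\leq Cn$, and $|\E u(y)-\E u(z)|\leq C\ell_z(y)$ for $y,z\in\overline D$. Consequently, for $g\in C_c^2(D)$ and $z\in\overline D$,
\begin{equation}\label{eq:local}
\Bigl|\int g\rho-\frac\alpha\pi\int g\Bigr|\leq C\int\ell_z|\Delta g|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta=\varepsilon^2\sup\rho$, which is finite, and write $\tilde f(x)$ for the mean of $f$ on $B(x,\varepsilon)$. Fix $z\in\overline D$, $y\in\mathbb C$, and a large constant $K$. Let $\mu$ be the uniform probability measure on a disc of radius $2\sqrt K\varepsilon$ contained in $B(0,1-\varepsilon)$ and within distance $C\varepsilon$ of $z$. The function $b=K(L_\mu-\log\varepsilon)$ satisfies $|b-K\ell_z|\leq C$. Moreover $\tilde u+b$ tends to $+\infty$ at infinity and is superharmonic outside the discs $\overline B(x_j,\varepsilon)$. It therefore attains its minimum at a point $x^*\in\overline B(x_i,\varepsilon)$ for some $i$.

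Put $H_i=u-\log|\cdot-x_i|+L_\nu$. The mean of $\log|\cdot|$ on $B(x,\varepsilon)$ is $\log(|x|+\varepsilon)+O(1)$, so
\begin{equation}\label{eq:min}
\tilde u(y)-\tilde u(z)\leq\tilde H_i(y)-\tilde H_i(x^*)+3\ell_z(y)-(K-3)\ell_z(x_i)+C.
\end{equation}
Define
\[
I_i=\varepsilon^{-2}\int_{B(y,\varepsilon)\cup B(x_i,2\varepsilon)}\e^{\beta(H_i(x)-H_i(x_i))}\dd x.
\]
Jensen's inequality gives $\tilde H_i(y)-H_i(x_i)\leq\beta^{-1}\log I_i$. Since $\Delta H_i\geq-2\alpha$, the mean of $H_i$ on $B(x_i,2\varepsilon)$ is at least $H_i(x_i)-C$. Jensen's inequality on $B(x_i,2\varepsilon)\setminus B(x^*,\varepsilon)$ then gives $H_i(x_i)-\tilde H_i(x^*)\leq C+3\beta^{-1}\log I_i$. For $K\geq3+12/\beta$, we deduce from \eqref{eq:min} that
\[
\tilde u(y)-\tilde u(z)\leq C+3\ell_z(y)+\frac4\beta\log\sum_jI_j\e^{-3\ell_z(x_j)}.
\]
Multiplying $w$ by $\e^{\beta(H_j(x)-H_j(x_j))}$ replaces $x_j$ by $x$. Hence
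\[
\E\sum_jI_j\e^{-3\ell_z(x_j)}=\varepsilon^{-2}\int\e^{-3\ell_z(x')}\int_{B(y,\varepsilon)\cup B(x',2\varepsilon)}\rho(x)\,\dd x\,\dd x'\leq C\Theta,
\]
and we obtain
\begin{equation}\label{eq:osc}
\E\tilde u(y)-\E\tilde u(z)\leq3\ell_z(y)+C\log(2+\Theta).
\end{equation}

Average \eqref{eq:osc} over the circle $|y-z|=3\varepsilon$. Each particle contributes a nonnegative amount to the left side, those in $B(z,\varepsilon)$ contribute at least $\log(3/2)$, and the background contributes $O(1)$. Thus $\int_{B(z,\varepsilon)}\rho\leq C\log(2+\Theta)$. By \eqref{eq:rho} the function $\rho\,\e^{\beta\alpha|\cdot-z|^2/2}$ is subharmonic, so $\varepsilon^2\rho\leq C\log(2+\Theta)$ on $\overline D$. Outside $\overline D$, the function $\rho$ is subharmonic and vanishes at infinity. Therefore $\Theta\leq C\log(2+\Theta)$, that is, $\Theta\leq C$.

It follows that $|\E\tilde u-\E u|\leq C$, so \eqref{eq:osc} gives the second claim. The last one follows from $\Delta\E u=2\pi\rho-2\alpha$ in $D$.
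\end{proof}

\begin{lemma}[Lower bounds on variances]\label{le:var}
Under $P_{n,\kappa,\nu}$, the variance $\sigma^2\in[0,\infty]$ of $\sum_j\xi(x_j)$ satisfies the following bounds.
\begin{enumerate}[(a)]
\item If $\xi=\log|\cdot-z|$ with $z\in D$, and $\nu$ is a multiple of $\delta_z$, then $\sigma^2\geq\beta^{-1}\log\frac{1-|z|}{\varepsilon}-C$.
\item If $\xi(x)=x/(1-xy)$ for $x\in D$, with $|y|\leq1-\varepsilon$, and $\nu(D)=0$, then
\[
\sigma^2\geq\frac{2}{\beta(1-|y|^2)^2}-\frac{C\varepsilon^{1/2}}{(1-|y|)^{5/2}}.
\]
\item Let $K$ be a large constant, $|z|=\e^t$ with $K\varepsilon\leq t\leq1/K$, and $z'=z\e^{\mathrm it}$. If $\xi=\log|\cdot-z|-\log|\cdot-z'|$ and $\nu\{1/2<|x|<1\}=0$, then $\sigma^2\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For complex $v\in C_c^\infty(D\setminus\operatorname{supp}\nu)$, the function $D_v=w^{-1}\sum_i\partial_i(v(x_i)w)$ is bounded. Integration by parts gives
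\[
\E D_v=0,\qquad\E\Bigl[D_v\sum_j\xi(x_j)\Bigr]=-\int\rho\,v\,\partial\xi,\qquad
\E|D_v|^2=\int\rho\Bigl(|\db v|^2+\frac{\beta\alpha}2|v|^2\Bigr).
\]
For the last identity, use $\db_jD_v=w^{-1}\partial_j(w\,\db v(x_j))-\frac{\beta\alpha}{2}v(x_j)$. Now $\sigma^2\geq2|\int\rho\, v\,\partial\xi|-\E|D_v|^2$. Take $v=\frac2{\beta\alpha}\chi\overline{\partial\xi}$ with a cutoff $0\leq\chi\leq1$. Since $2\chi-\chi^2\geq\chi$, Lemma \ref{le:local} yields, for any $z_0\in\overline D$,
\[
\sigma^2\geq\frac2{\pi\beta}\int\chi|\partial\xi|^2-C\varepsilon^2\int\Bigl(|\partial(\chi\partial\xi)|^2+\ell_{z_0}\bigl|\Delta(\chi|\partial\xi|^2)\bigr|\Bigr).
\]

For (a) we may assume $1-|z|\geq8\varepsilon$. Take $z_0=z$ and $\chi=1$ on $2\varepsilon\leq|x-z|\leq(1-|z|)/2$, cut off at these two scales. Here $|\partial\xi|^2=|x-z|^{-2}/4$, and the error term is $O(1)$.

For (b), put $\delta=1-|y|$ and take $z_0$ of modulus one with $z_0y=|y|$. Take $\chi=1$ on $B(0,1-2\varepsilon)$, cut off at scale $\varepsilon$. On $D$ we have $|\partial\xi|^2=|1-xy|^{-4}\asymp(\delta+|x-z_0|)^{-4}$, whose integral is $\pi(1-|y|^2)^{-2}$. The cutoff and the error term together cost at most $C\varepsilon\delta^{-3}\log(2+\delta/\varepsilon)$.

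For (c), take $z_0=z/|z|$ and a bump $\chi$ on $B((1-t)z_0,t/2)$. The main term is at least $c$, and the error term is at most $C(\varepsilon/t)^2\log(t/\varepsilon)$.
\end{proof}

\subsection{Outliers and image charges}

We map the outliers into $D$ by $y_i=1/x_i$, and write $\delta=1-|y|$ and $\delta_i=1-|y_i|$. Set
\[
g_D(y,y')=\log\Bigl|\frac{1-y\bar y'}{y-y'}\Bigr|,\qquad U_i=\sum_{j\neq i}g_D(y_i,y_j),\qquad U=\sum_ig_D(0,y_i)=\sum_i\log^+|x_i|.
\]
Let $\pi_0(y,x)=1-xy$. Let $\pi_1(y,x)$ equal $1-xy$ if $|x|\leq1$, and $\bar x-y$ if $|x|>1$. For $k=0,1$ and $y\in\overline D$, define
\[
A_k(y)=\gamma\,\E'\exp\Bigl(\beta\int\log|\pi_k(y,x)|\,\dd\Bigl(\nu+\sum_j\delta_{x_j}\Bigr)(x)\Bigr).
\]
By \eqref{eq:rho}, the intensity of the $y_i$ is $|y|^{s-2}A_0(y)$. For $|x|>1$ we have $|\pi_1/\pi_0|=\e^{g_D(y,1/x)}$. Thus $A_0\leq A_1$, with equality on $\partial D$. When $\nu=0$ we also get, for $f\geq0$,
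\begin{equation}\label{eq:A1}
\E\sum_if(y_i)\e^{\beta U_i}=\int_Df(y)|y|^{s-2}A_1(y)\,\dd y.
\end{equation}

\begin{lemma}[Image attraction]\label{le:image}
If $|\nu|\leq1$, then $A_0\leq A_1\leq C\zeta(\delta+\varepsilon)^{-\beta/2}$. If $\nu=0$ and $|y'|\leq|y|$, then
\[
A_0(y)(1-|y|+\varepsilon)^{\beta/2}\geq cA_0(y')(1-|y'|+\varepsilon)^{\beta/2}.
\]
In particular, $A_0\geq c\gamma(\delta+\varepsilon)^{-\beta/2}$ when $\nu=0$.
\end{lemma}

\begin{proof}
Suppose that $k=1$, or that $k=0$ and $\nu=0$. The function $A_k$ is positive, continuous and subharmonic in $D$, and in the sense of distributions
\[
\partial\db\log A_k(y)=\frac{\beta^2}4\Var\Bigl(\sum_j\partial_y\log\pi_k(y,x_j)\Bigr).
\]
The variance is taken under $P'$ tilted by $\prod_j|\pi_k(y,x_j)|^\beta$. This gas is $P_{n-1,\kappa,\nu+\mu}$, where $\mu=\delta_{1/y}$ if $k=0$, and $\mu$ is the harmonic measure of $\partial D$ seen from $1/y$ if $k=1$. With $\tau=1+\varepsilon-|y|^2\asymp\delta+\varepsilon$, Lemma \ref{le:var}(b) gives
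\[
\partial\db\log A_k\geq\tfrac\beta2\tau^{-2}-C\varepsilon^{1/2}\tau^{-5/2}.
\]
This holds on all of $D$, since for $\delta\leq2\varepsilon$ the right side is negative if $C$ is large. Now $\partial\db\log\tau=-(1+\varepsilon)\tau^{-2}$ and $\partial\db\tau^{-1/2}\geq\frac12\tau^{-5/2}$. Hence
\[
\log A_k+\tfrac\beta2\log\tau+C(\varepsilon/\tau)^{1/2}
\]
is subharmonic, and its last term is bounded. For $k=1$, apply the maximum principle, using that $A_1$ is upper semicontinuous on $\overline D$ and that $A_1(y)=\rho(1/y)\leq Cn$ on $\partial D$. For $k=0$ the function is radial, hence nondecreasing, and $A_0(0)=\gamma$.
\end{proof}

\begin{lemma}[No overcrowding of outliers]\label{le:count}
Let $B(a,2r)\subset D$, with $a=0$ or $0\notin B(a,2r)$. The number $N_r$ of points $y_i$ in $B(a,r)$ satisfies $\E\e^{cN_r}\leq C$. If $a=0$, then $\E N_r(N_r-1)\leq Cr^{2s+\beta}$. Moreover $A_0\leq C\delta^{-2}$, and in particular $\gamma\leq C$.
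\end{lemma}

\begin{proof}
The $k$-point function of the $y_i$ is $\prod_{i<j}|y_i-y_j|^\beta\prod_i|y_i|^{s-2}$ times a plurisubharmonic function. Means of plurisubharmonic functions over $B(a,r)^k$ increase with $r$, and $|y|^{s-2}$ is log-harmonic away from $0$. Let $m_k(r)$ be the $k$-th factorial moment of $N_r$. Then $r^{-\beta k(k-1)/2}m_k(r)$ is nondecreasing, and so is $r^{-ks-\beta k(k-1)/2}m_k(r)$ if $a=0$.

Suppose that $m_k(r)\geq k^k$ for some $k\geq2$. Put $r'=r\e^{A/k}$ with $A=4\beta^{-1}\log4$. Then $m_k(r')\geq(4k)^k$, so $\|(N_{r'}-2k)_+\|_{2k}\geq2k$ and $m_{2k}(r')\geq(2k)^{2k}$. If $\e^{2A/k}<2$, this step can be repeated forever inside $B(a,2r)$, which is impossible with $n$ particles. So $m_k(r)<k^k$, and $\|N_r\|_k\leq2k$, for all $k\geq C$. This proves the first two claims. The last follows from the sub-mean value inequality on $B(y,\delta/2)$ when $|y|\geq1/2$, and then from the maximum principle.
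\end{proof}

\begin{lemma}[Chemical potential]\label{le:chem}
Under $P_n$ we have $\log\gamma+\beta\,\E U\geq\log\zeta-C$.
\end{lemma}

\begin{proof}
Let $\Lambda(p)=\log\E'\e^{p(\log\gamma+\beta u(z))}$, so that $\Lambda(0)=0$ and $\Lambda(1)=\log\rho(z)$. The tilted gas is $P_{n-1,\kappa+1-p,p\delta_z}$, and Lemma \ref{le:var}(a) gives
\[
\log\gamma+\beta\E^zu(z)=\Lambda'(1)=\Lambda(1)+\int_0^1p\Lambda''(p)\dd p\geq\log\rho(z)+\frac\beta2\one_D(z)\log\frac{1-|z|}\varepsilon-C.
\]
We integrate against $\rho/n$. The bound $\rho\leq Cn\min(1,|z|^{-s-2})$, from Lemmas \ref{le:local} and \ref{le:image}, gives $\int\rho\log\rho\geq n\log n-Cn$ and $\E U\leq Cn$. Applying \eqref{eq:local} to a cutoff at scale $n^{-1/4}$ gives
\begin{equation}\label{eq:inside}
\int_D\rho\geq n-Cn^{3/4}.
\end{equation}
Therefore
\begin{equation}\label{eq:chem}
\log\gamma+\frac\beta n\E\Bigl[\sum_{i\neq j}\log|x_i-x_j|-\alpha\sum_iW(x_i)\Bigr]\geq\Bigl(1+\frac\beta4\Bigr)\log n-C.
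\end{equation}

Next, smear each particle on a circle of radius $\varepsilon$ and subtract $n$ times the uniform law on $D$. The resulting neutral measure has nonnegative Coulomb energy. As the mean of $W$ on $D$ is $-1/4$, this yields Onsager's bound
\[
\sum_{i\neq j}\log|x_i-x_j|\leq2n\sum_iW(x_i)+\frac{n^2}4+\frac n2\log n+Cn.
\]
Finally, dilating all variables in $Z$ gives $\beta\alpha\,\E\sum_i\min(|x_i|^2,1)=2n+\beta n(n-1)/2$. Hence $\E\sum_iW(x_i)=-n/4+\E U+O(1)$. The expectation in \eqref{eq:chem} is thus at most $n\,\E U+\frac n2\log n+Cn$.
\end{proof}

\section{Proofs}\label{se:proofs}

\subsection{Proof of Theorem \ref{th:transition}}\label{se:transition}

By Lemma \ref{le:chem}, a lower bound on $\gamma$ follows from an upper bound on $U$. We get the latter from a discrete maximum principle. Let $Q_i$ be the number of indices $j$, including $i$, with $|y_i-y_j|\leq\frac9{10}|1-y_i\bar y_j|$.

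\begin{lemma}\label{le:max}
For every nonempty set $I$ of outliers, $\sum_{i\in I}\min(g_D(0,y_i),1)\leq\max_{i\in I}(U_i+7Q_i)$.
\end{lemma}

\begin{proof}
The function $\Phi=\sum_{j\in I}\min(g_D(\cdot,y_j),1)$ vanishes on $\partial D$ and is harmonic outside the sets $\{g_D(\cdot,y_j)\geq1\}$. It attains its maximum $m$ at a point $y^*$ of one of these sets, say the $i$-th. After a M\"obius map, $y_i=0$ and $|y^*|\leq1/\e$. Let $\Phi'$ be the part of the sum with $|y_j|>9/10$. Then $m-\Phi'$ is nonnegative and harmonic in $B(0,1/2)$, and is at most $Q_i$ at $y^*$. Harnack's inequality gives $m\leq\Phi'(0)+7Q_i\leq U_i+7Q_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transition}]
Covering an annulus by discs and using Lemma \ref{le:count}, we get for $\eta\leq1/2$
\begin{equation}\label{eq:crowd}
\E\sum_{\eta/2<\delta_i\leq\eta}g_D(0,y_i)\one_{Q_i>m}\leq C\e^{-cm},
\qquad
\E\sum_{\delta_i>1/2}g_D(0,y_i)\leq C.
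\end{equation}
Note that $g_D(0,y_i)\leq\min(1,2\delta_i)$ when $\delta_i\leq1/2$. Let $N$ be the number of particles with $|x_i|>t$. Then
\begin{equation}\label{eq:moments}
\frac{(\E N)^2}{\E N+\E N(N-1)}\leq\PP(M_n>t)\leq\E N=\int_{|y|<1/t}|y|^{s-2}A_0(y)\,\dd y.
\end{equation}

\emph{The case $\beta<4$.} Fix $b>0$ with $\beta/2+2b<2$. Apply Lemma \ref{le:max} to the outliers such that
\[
\delta_i\leq\eta,\qquad\e^{\beta U_i}\leq\zeta\delta_i^{2b},\qquad\e^{7\beta Q_i}\leq\delta_i^{-b}.
\]
Among the outliers with $\delta_i\leq\eta$, those violating the second condition contribute at most $C\int_0^\eta\delta^{1-\beta/2-2b}\dd\delta$ to $\E U$, by \eqref{eq:A1} and Lemma \ref{le:image}. Those violating the third contribute at most $C\eta^c$, by \eqref{eq:crowd}. Hence
\begin{equation}\label{eq:layer}
\beta\sum_{\delta_i\leq\eta}g_D(0,y_i)\leq\log^+(\zeta\eta^b)+B_\eta,\qquad B_\eta\geq0,\quad\E B_\eta\leq C.
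\end{equation}
Taking $\eta=1/2$ gives $\E(\beta U-\log\zeta)_+\leq C$. Together with Lemma \ref{le:chem} and $\gamma\leq C$, this yields
\begin{equation}\label{eq:U}
\gamma\asymp1\qquad\text{and}\qquad\E|\beta U-\log\zeta|\leq C.
\end{equation}
For $t\geq2$, Lemmas \ref{le:image} and \ref{le:count} and \eqref{eq:moments} now give $\PP(M_n>t)\asymp t^{-s}$. Smaller $t$ follow by monotonicity. If $M_n\leq1+\eta$ and $n$ is so large that $\zeta\eta^b\geq1$, then \eqref{eq:layer} gives $b\log(1/\eta)\leq B_\eta+|\beta U-\log\zeta|$. Markov's inequality completes the proof of (i).

\emph{The case $\beta=4$.} Here $\zeta=1$. Apply Lemma \ref{le:max} to the outliers with $\varepsilon<\delta_i\leq1/2$, $\e^{4U_i}\leq\log n$ and $Q_i\leq K\log\log n$, where $K$ is a large constant. By \eqref{eq:A1}, Lemma \ref{le:image} and \eqref{eq:crowd}, the others contribute $O(1)$ to $\E U$. Thus $\E U\leq C\log\log n$. On the other hand, if $1-|y|\geq n^{-1/4}$, the monotonicity in Lemma \ref{le:image} gives
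\[
\E U\geq cA_0(y)(1-|y|)^2\int_\varepsilon^{n^{-1/4}}\frac{\dd\delta}\delta.
\]
So $A_0\leq C\delta^{-2}\log\log n/\log n$ for $\delta\geq n^{-1/4}$. This proves (ii) when $1-1/t\geq n^{-1/4}$, and (ii) is trivial otherwise.

\emph{The case $\beta>4$.} Lemma \ref{le:image} gives $\E U\leq C\zeta\varepsilon^{2-\beta/2}=C$. So $\gamma\geq c\zeta$ by Lemma \ref{le:chem}, and $A_0\asymp\zeta(\delta+\varepsilon)^{-\beta/2}$. It follows that $\E N\asymp\zeta(1-1/t+\varepsilon)^{1-\beta/2}t^{-s}$. The upper bound of Lemma \ref{le:image} also applies to the Palm measures, so $\E N(N-1)\leq C(\E N)^2$. By \eqref{eq:moments}, $\PP(M_n>t)\asymp\min(1,\E N)$. We may drop $\varepsilon$ from this expression because $\zeta\varepsilon^{1-\beta/2}\geq1$.
\end{proof}

\subsection{A covariance formula}\label{se:cov}

From now on $0<\beta<2$. We write $x=\e^{t+\mathrm i\theta}$ and $\delta(x)=(1-1/|x|)_+$. Equip $\Sp$ with a smooth radial metric $\lambda|\dd x|^2$ such that
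\[
\lambda\asymp(\delta+\varepsilon)^{-2}\max(1,|x|)^{-4},
\]
and put $\lambda_i=\lambda(x_i)$. We use the following Hardy inequality. Given $c_0>0$, for $K$ large and all real $f$,
\begin{equation}\label{eq:hardy}
\int_{\mathbb R}f'^2\,\dd t+c_0n\int_{-1}^0f^2\,\dd t\geq\frac14\int_0^\infty\frac{f^2}{(t+K\varepsilon)^2}\,\dd t.
\end{equation}
To see it, expand $\int_0^\infty(f'-\frac f{2(t+K\varepsilon)})^2\geq0$ and absorb the boundary term $f(0)^2/(2K\varepsilon)$ using the interval $[-\varepsilon,0]$.

Call $V$ \emph{admissible} for $n$ particles if $V-(2+\beta(n-1)/2)\log(1+|x|^2)$ is $C^{1,1}$ on $\Sp$. In this subsection $\E$ refers to the density $w\propto|\mathcal V|^\beta\e^{-\sum V(x_i)}$, where $\mathcal V=\prod_{i<j}(x_i-x_j)$. A \emph{test field} is a smooth $(1,0)$ vector field $v=(v_1,\dots,v_n)$ on $\Sp^n$ that is invariant under permutations and vanishes near the diagonals. Set
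\[
\|v\|^2=\E\sum_i\lambda_i|v_i|^2,\qquad
\mathcal Q(v)=\E\Bigl[\sum_{i,j}\frac{\lambda_i}{\lambda_j}|\db_jv_i|^2+\frac14\sum_i\Delta V(x_i)|v_i|^2\Bigr].
\]
Freeze all variables except $x_i$, and put $f=v_i$ and $J=|f|\sqrt w$. Then
\begin{equation}\label{eq:one}
q(f):=\int\Bigl(|\db f|^2+\frac{\Delta V}4|f|^2\Bigr)w=\int\frac{|\partial(wf)|^2}w\geq\frac14\int\Bigl(|\nabla J|^2+\frac{\Delta V}2J^2\Bigr).
\end{equation}
The equality is an integration by parts. The inequality follows by averaging the two expressions of $q$, because $2|\partial J|\leq|\partial(wf)|/\sqrt w+|\db f|\sqrt w$.

\begin{lemma}[Coercivity]\label{le:coer}
Let $V$ and $V_0$ be admissible, with $\Delta V_0\geq\frac12\beta n\one_D$. Suppose that $m=\e^{V_0-V}$ satisfies $m\leq C_1$ and $\int\lambda J^2/m\leq C_2\int(|\nabla J|^2+\lambda J^2)$ for all $J$. Then the form $\mathcal Q$ of $V$ satisfies $\mathcal Q(v)\geq c\|v\|^2/(C_1C_2)$.
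\end{lemma}

\begin{proof}
In one variable, write $w=mw_0$ and $J_0=m|f|\sqrt{w_0}$, and let $q_0$ be the form \eqref{eq:one} for $w_0$. By \eqref{eq:one} and \eqref{eq:hardy},
\[
C_1q(f)\geq q_0(mf)\geq c\int(|\nabla J_0|^2+\lambda J_0^2)\geq\frac c{C_2}\int\lambda|f|^2w.\qedhere
\]
\end{proof}

Comparing with $V_0=(\beta(n-1)+4)W$ shows that $\mathcal Q$ is coercive for every admissible $V$, with a constant depending on $V$ and $n$. The completion $\mathcal H$ of the test fields for $\mathcal Q$ therefore does not depend on $V$.

\begin{lemma}[Variance formula]\label{le:HS}
For admissible $V$ and smooth symmetric $G:\Sp^n\to\mathbb C$,
\begin{equation}\label{eq:HS}
\Var G=\sup_{v\in\mathcal H}\Bigl\{2\Re\E\sum_i\bar v_i\db_iG-\mathcal Q(v)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $n$ is fixed, and constants may depend on $n$, $V$ and $G$. For a test field, let $D_v=w^{-1}\sum_i\partial_i(wv_i)$. Integration by parts gives $\E[G\overline{D_v}]=-\E\sum_i\bar v_i\db_iG$ and
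\[
\E|D_v|^2=\E\Bigl[\sum_{i,j}\db_jv_i\,\overline{\db_iv_j}+\frac14\sum_i\Delta V(x_i)|v_i|^2\Bigr]\leq\mathcal Q(v).
\]
This proves the inequality $\geq$ in \eqref{eq:HS}. For the converse, assume first that $V$ is smooth and $\Delta V\geq c\lambda$.

\emph{Regularization.} Since $\beta<2$, for $\tau>0$ the weight
\[
\psi_\tau=\sum_iV(x_i)+\Bigl(1-\frac\beta2\Bigr)\sum_{i<j}\log\bigl(|x_i-x_j|^2+\tau(1+|x_i|^2)(1+|x_j|^2)\bigr)
\]
defines a smooth positively curved metric on the line bundle $\mathcal L=\mathcal O(n+1)^{\boxtimes n}$ over $\Sp^n$. Holomorphic $\mathcal L$-valued $n$-forms have polynomial coefficients of degree at most $n-1$ in each variable. The permutation invariant ones are thus the multiples of $\mathcal V\,\dd x$, where $\dd x=\dd x_1\wedge\dots\wedge\dd x_n$. Let $\E_\tau$ refer to the density $|\mathcal V|^2\e^{-\psi_\tau}/Z_\tau$, which tends to $w$ as $\tau\to0$. The form $(G-\E_\tau G)\mathcal V\,\dd x$ is orthogonal to all holomorphic forms. By the Hodge theorem it equals $\db^*\phi$ for a smooth invariant form $\phi=\sum_i\lambda_ia^\tau_i\,\dd\bar x_i\wedge\dd x$ with $\db\phi=0$. The Bochner--Kodaira formula for $(n,1)$-forms on a compact K\"ahler manifold \cite{Siu,Bern} reads here
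\[
\|\db\phi\|^2+\|\db^*\phi\|^2=\int\sum_{i,j}\Bigl(\frac{\lambda_i}{\lambda_j}|\db_ja^\tau_i|^2+\partial_i\db_j\psi_\tau\,a^\tau_i\bar a^\tau_j\Bigr)\e^{-\psi_\tau}.
\]
The left side equals both $Z_\tau\Var_\tau G$ and $\int\sum_i\bar a^\tau_i\mathcal V\,\db_iG\,\e^{-\psi_\tau}$. The weights $\e^{-\psi_\tau}$ increase as $\tau\downarrow0$, so $a^\tau$ has a weak limit $a$ along a subsequence. The field $v=a/\mathcal V$ satisfies
\[
\mathcal Q(v)\leq\Var G=\E\sum_i\bar v_i\db_iG,
\]
with derivatives taken off the diagonals. It remains to show that $v\in\mathcal H$.

\emph{Behavior near a diagonal.} We work near a point of $\mathbb C^n$ at which $x_1=x_2$ and no other coordinates coincide. Use the variables $z=x_1-x_2$, $x_1+x_2$ and $x_3,\dots,x_n$. Locally $\e^{-\psi_\tau}\asymp(|z|^2+\tau)^{\beta/2-1}$. We claim that the mean of each $a_i$ over $|z|\leq r$ tends to zero with $r$, in $L^2$ of the other variables.

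The functions $a_1+a_2$ and $a_k$, $k\geq3$, are odd in $z$, so only $f^\tau=a_1^\tau-a_2^\tau$ needs an argument. On $|z|^2\leq\tau$, the complex Hessian of the term $(1,2)$ in $\psi_\tau$ is at least $c|f^\tau|^2/\tau$. Hence the mean of $f^\tau$ over $|z|^2\leq\tau$ has norm $O(\tau^{1/2-\beta/4})$. By the Cauchy--Pompeiu formula, the mean over $|z|\leq r$ differs from it by at most $C\int_{|z|\leq r}|\db_zf^\tau|(|z|^2+\tau)^{-1/2}$. This has norm $O(r^{1-\beta/2})$ by Cauchy--Schwarz, which proves the claim.

Now let $f$ be $a_i$ times a radial cutoff in $z$, so that $f$ and $\db_zf$ belong to $L^2(|z|^{\beta-2})$. Write $|z|^{\beta/2-1}f=\sum_mg_m(\log|z|)\e^{\mathrm im\arg z}$. The functions $h_m=g_m'-(m-1+\beta/2)g_m$ satisfy $\sum_m\|h_m\|_{L^2(\mathbb R)}^2<\infty$. Each of these differential equations has a solution of $L^2$ norm at most $\|h_m\|/\dist(\beta/2,\mathbb Z)$. It differs from $g_m$ by a term corresponding to a multiple of $z^m$ in $f$. This term vanishes for $m\geq1$ because $f$ has compact support, for $m\leq-1$ by integrability, and for $m=0$ by the claim. Hence $\int|f|^2|z|^{\beta-4}<\infty$. In other words, $|v_i|^2w/|x_1-x_2|^2$ is locally integrable.

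\emph{Approximation.} Off the diagonals, view $v$ as a section of $T^{1,0}\Sp^n$ with the Hermitian metric $|v|^2=w\sum_i\lambda_i|v_i|^2/\prod_j\lambda_j$, whose curvature is bounded. Fix almost any value of the variables other than $x_j$. By the preceding step, $v$ can be cut off near the points $x_k$ with convergence in the graph norm of $\db_j$. Integration by parts in $x_j$, as in \eqref{eq:one}, then bounds the $(1,0)$ covariant derivative in $L^2$ by $v$ and $\db_jv$, uniformly in the frozen variables. So the full covariant derivative of $v$ is square integrable. In the corresponding Sobolev norm, $v$ is the limit of the bounded sections $v/(1+\eta|v|)$ as $\eta\to0$. Since the diagonals have real codimension two, logarithmic cutoffs, mollification and symmetrization approximate these sections by test fields. Thus $v\in\mathcal H$.

\emph{General potentials.} For smooth admissible $V$, interpolate linearly between $(2+\beta(n-1)/2)\log(1+|x|^2)$ and $V$. Along the segment the forms are coercive on $\mathcal H$ and depend analytically on the parameter. Both sides of \eqref{eq:HS} are therefore real analytic. They agree near the starting point, hence everywhere. Finally, approximate a $C^{1,1}$ potential uniformly by smooth ones whose Laplacians converge in $L^2(\Sp)$. The forms converge in norm on $\mathcal H$, by \eqref{eq:one} and the embedding $H^1(\Sp)\subset L^4(\Sp)$.
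\end{proof}

\subsection{Decay of correlations across the edge}\label{se:decay}

Let $\kappa_0=4/\beta-1$, which corresponds to $s=2$. Let $\nu_0$ be the uniform probability measure on $B(0,2\varepsilon)$. In this subsection the gas is $P_{n,\kappa_0,r\nu_0}$ with $0\leq r\leq1$. Its potential $V=\beta(\alpha W-rL_{\nu_0})$ is admissible and satisfies $\Delta V\geq\beta n\one_D$. Lemmas \ref{le:coer} and \ref{le:HS} give the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var G\leq C\,\E\sum_i\lambda_i^{-1}|\db_iG|^2.
\end{equation}

The same inequality holds under $P^z$ if $|z|=\e^t$, $K\varepsilon\leq t\leq1/K$, and $K$ is large. To see this, take $0<\eta\leq t$ and compare the potentials
\[
V-\tfrac\beta2\log(|x-z|^2+\eta^2)\qquad\text{and}\qquad V_0=V-\beta L_\mu,
\]
where $\mu$ is the uniform probability measure on $B((1-t)z/|z|,t/2)$. Both are admissible for $n-1$ particles, and $\Delta V_0\geq\frac12\beta n\one_D$. We have $m\leq C$ and $1/m\leq C(1+t/|x-z|)^\beta$. Since $\beta<2$ and $\lambda\asymp t^{-2}$ on $B(z,t/2)$, the H\"older and Sobolev inequalities on that disc give $C_2\leq C$ in Lemma \ref{le:coer}. It remains to let $\eta\to0$.

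\begin{lemma}[Weighted covariance bound]\label{le:decay}
There are $a=a(\beta)>0$ and a radial weight
\[
\omega\asymp(\delta+\varepsilon)^{-1/2-a}\exp\bigl(a\varepsilon^{-1}\min(\log^+(1/|x|),1)\bigr)
\]
such that, for all symmetric $F,G\in H^1(\Sp^n)$,
\[
|\Cov(F,G)|\leq C\mathcal N_+(F)\,\mathcal N_-(G),\qquad\text{where}\quad\mathcal N_\pm(F)^2=\E\sum_i\omega(x_i)^{\pm2}\lambda_i^{-1}|\db_iF|^2.
\]
\end{lemma}

Hardy's inequality alone would give exponents below $1/2$. The gain $a>0$, which is essential, comes from the variation of the Palm measure along circles.

\begin{proof}
For a test field $v$, consider the following elements of $L^2(\mathbb C^{n-1})$:
\[
J(x)=|v_1(x,\cdot)|\sqrt{nw(x,\cdot)},\qquad\Omega_x=\sqrt{nw(x,\cdot)/\rho(x)}.
\]
The vector $\Omega_x$ has norm one. Put $e_v(x)=\|J(x)\|$ and $T=[K\varepsilon,1/K]$. Apply \eqref{eq:one} to the terms $i=j$ of $\mathcal Q$, and the Poincar\'e inequality for $P^x$ to the terms $i\neq j$. This gives, with $c_0$ depending only on $\beta$,
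\begin{equation}\label{eq:gain}
4\mathcal Q(v)\geq\iint\Bigl(|\partial_te_v|^2+\|\partial_\theta J\|^2+2c_0n\one_{[-1,0]}e_v^2+\frac{c\one_T}{t^2}\dist(J,\mathbb R\Omega_x)^2\Bigr)\dd t\,\dd\theta.
\end{equation}

For $t\in T$ let $x'=x\e^{\mathrm it}$ and $\Lambda(p)=\log\int w(x,\cdot)^pw(x',\cdot)^{1-p}$. Lemma \ref{le:var}(c) gives $\Lambda''\geq c$ on $[0,1]$. Hence
\[
0\leq\langle\Omega_x,\Omega_{x'}\rangle=\e^{\Lambda(1/2)-(\Lambda(0)+\Lambda(1))/2}\leq1-c.
\]
No vector is close to both lines $\mathbb R\Omega_x$ and $\mathbb R\Omega_{x'}$, so
\[
e_v(x)\leq C\bigl(\|J(x)-J(x')\|+\dist(J(x),\mathbb R\Omega_x)+\dist(J(x'),\mathbb R\Omega_{x'})\bigr).
\]
Also $\int\|J(x)-J(x')\|^2\dd\theta\leq t^2\int\|\partial_\theta J\|^2\dd\theta$. The second and fourth terms in \eqref{eq:gain} therefore control $c_1\iint\one_Tt^{-2}e_v^2$ for some $c_1>0$. Applying \eqref{eq:hardy} to the remaining terms, we get
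\[
4\mathcal Q(v)\geq\iint\Bigl(c_0n\one_{[-1,0]}+\frac{(1/4+c_1)\one_T}{(t+K\varepsilon)^2}\Bigr)e_v^2\,\dd t\,\dd\theta.
\]
This extends to all $v\in\mathcal H$.

Choose $a>0$ with $a^2<c_0$ and $(1/2+a)^2<1/4+c_1$. Define $\omega$ by $\omega=1$ for $t\geq1/K$ and
\[
-\partial_t\log\omega=\frac a\varepsilon\one_{[-1,0]}+\frac{1/2+a}{t+K\varepsilon}\one_T.
\]
Write $\omega v=(\omega(x_i)v_i)_i$. Then
\begin{equation}\label{eq:agmon}
\Re\mathcal Q(v,\omega^2v)=\mathcal Q(\omega v)-\frac14\iint|\partial_t\log\omega|^2e_{\omega v}^2\,\dd t\,\dd\theta\geq c\mathcal Q(\omega v)\geq c\|\omega v\|^2.
\end{equation}
By density we may take $F$ and $G$ smooth. Let $v\in\mathcal H$ solve $\mathcal Q(v,v')=\E\sum_i\bar v_i'\db_iF$ for all $v'\in\mathcal H$. Taking $v'=\omega^2v$ and using \eqref{eq:agmon} gives $\|\omega v\|\leq C\mathcal N_+(F)$. Polarizing \eqref{eq:HS} gives
\[
|\Cov(F,G)|=\Bigl|\E\sum_i\bar v_i\db_iG\Bigr|\leq\|\omega v\|\,\mathcal N_-(G).\qedhere
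\]
\end{proof}

We will use the lemma through the following consequence of $\rho\leq Cn$. If $g$ is Lipschitz on $\Sp$ and $|\db g|\leq C\frac{(1-|x|)_+}{|x|+\varepsilon}$, then
\begin{equation}\label{eq:small}
\mathcal N_-\Bigl(\sum_ig(x_i)\Bigr)\leq C\varepsilon^{2+a}.
\end{equation}

\subsection{Proof of Theorem \ref{th:limit}}\label{se:limit}

\begin{proof}[Proof of Theorem \ref{th:limit}]
\emph{Convergence for $\kappa_n=\kappa_0$.} Let $F=\exp(-\sum_i\varphi(x_i))$, where $\varphi\geq0$ is smooth with compact support in $\Sp\setminus\overline D$. In this step constants may depend on $\varphi$. By Lemma \ref{le:count}, $\mathcal N_+(F)\leq C$ for all the gases of Section \ref{se:decay}. We pass from $P_n$ to $P_{n+1}$ in three moves.

First, the derivative in $r$ of the mean of $F$ under $P_{n,\kappa_0,r\nu_0}$ is $\beta\Cov(F,\sum_ig(x_i))$ with $g=L_{\nu_0}-W$. By Lemma \ref{le:decay} and \eqref{eq:small} it is $O(\varepsilon^{2+a})$.

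Second, $P_{n,\kappa_0,\delta_0}$ is the tilt of $P_{n,\kappa_0,\nu_0}$ by $G=\prod_i|x_i|^\beta\e^{-\beta L_{\nu_0}(x_i)}$. Each factor lies in $[0,1]$ and equals $1$ outside $B(0,2\varepsilon)$. The bound $\rho\leq Cn$ gives $\mathcal N_-(G)\leq C\e^{-a\sqrt n}$ and, by Jensen's inequality, $\E G\geq c$. So the tilt changes the mean of $F$ by $O(\e^{-a\sqrt n})$.

Third, $P_{n,\kappa_0,\delta_0}$ is the Palm measure of $P_{n+1}$ at $0$. Under $P_{n+1}$, set $f(z)=\rho(z)(\E^zF-\E F)$. Differentiating the density and using Lemma \ref{le:local}, we have near $0$
\[
|\nabla f(z)|\leq C\rho(z)\Bigl(\alpha+\E^z\sum_j|z-x_j|^{-1}\Bigr)\leq Cn^2.
\]
If $k$ is a mollifier supported in $B(0,\eta)$, then $\int kf=\Cov(F,\sum_ik(x_i))=O(\eta^{-2}\e^{-a\sqrt n})$. Taking for $\eta$ a large negative power of $n$ shows that $f(0)=O(n^{-A})$ for every $A$. Moreover $\E'u(1)=\E'U\geq0$ by rotation invariance. So \eqref{eq:rho}, \eqref{eq:U} and Lemma \ref{le:local} give $\log\rho(0)\geq\log\gamma+\beta\E'u(0)\geq-C\log n$. Hence $\E^0F-\E F=O(n^{-A})$ for every $A$.

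Altogether $|\E_{P_{n+1}}F-\E_{P_n}F|\leq Cn^{-1-a/2}$, which is summable. The outlier processes are tight by Lemma \ref{le:count}, so they converge in law to a process $\Pi=\Pi_{\beta,\kappa_0}$.

\emph{General excess charge.} We continue to write $P_n$ for the gas with excess charge $\kappa_0$, and put $Y_n=U-\E_{P_n}U$. Lemmas \ref{le:local} and \ref{le:count} give $\rho\leq C\lambda$. So by \eqref{eq:poincare} the variance of $\sum_i\min(\log^+|x_i|,\eta)$ is at most $C\eta$ for $\eta\leq1$. The rest of $U$ is $\sum_i(\log|x_i|-\eta)_+$. By Lemma \ref{le:count} it converges in law jointly with the outliers, and its mean converges. Letting $\eta\to0$, we see that the outliers and $Y_n$ converge jointly to a pair $(\Pi,Y)$ with $Y$ finite.

Let $\hat P_n$ be the gas with excess charge $\kappa_n$, dilated by $R_n=((n+\kappa_n)/(n+\kappa_0))^{1/2}=1+O(1/n)$. Since
\[
(n+\kappa_n)W(x/R_n)-(n+\kappa_0)W(x)=\mathrm{const}+(\kappa_n-\kappa_0)\log^+|x|+O(1/n)\one_{|x|\geq1-C/n},
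\]
the density of $\hat P_n$ with respect to $P_n$ is proportional to $\exp(-\beta(\kappa_n-\kappa_0)Y_n+E_n)$. Here $E_n$ is bounded, and tends to zero in $P_n$-probability by \eqref{eq:inside}. The dilation changes $U$ by $O(1)$, so \eqref{eq:U} shows that $Y_n$ is also tight under $\hat P_n$. Condition on $|Y_n|\leq A$, let $n\to\infty$, and then let $A\to\infty$. We find that $\E\e^{-\beta(\kappa-\kappa_0)Y}<\infty$, and that the outliers under $\hat P_n$ converge to $\Pi$ tilted by $\e^{-\beta(\kappa-\kappa_0)Y}$. This defines $\Pi_{\beta,\kappa}$ and proves mutual absolute continuity.

The intensity bound of Lemma \ref{le:count} shows that $\Pi_{\beta,\kappa}$ has almost surely no point at infinity or on a given circle. So $\PP(M_n\leq t)\to\PP(M\leq t)$ for $t>1$, and Theorem \ref{th:transition}(i) excludes any mass at or below $1$.

\emph{M\"obius invariance.} Return to $\kappa=\kappa_0$. The automorphism group is generated by the rotations and the flow $\dot x=1-x^2$. Let $\mathcal X$ be the generator of this flow acting on all particles. Integrating by parts on $\Sp^n$ and using $\beta\alpha=\beta(n-1)+4$, we get for real $F$
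\[
\E\,\mathcal XF=\beta\alpha\,\Re\E\Bigl[F\sum_ig(x_i)\Bigr],\qquad g(x)=(2-|x|^2)\bar x\,\one_{|x|\leq1}+\frac1x\one_{|x|>1}.
\]
The sum is centered by rotation invariance, and $\db g=2(1-|x|^2)_+$. By Lemma \ref{le:decay} and \eqref{eq:small},
\begin{equation}\label{eq:ward}
|\E\,\mathcal XF|\leq C\varepsilon^a\mathcal N_+(F).
\end{equation}
Applied to $\exp(-\sum_i\varphi(x_i))$ composed with the flow, this proves that $\Pi$ is invariant. Its intensity is therefore $c_*(|x|^2-1)^{-2}$ for some constant $c_*$.

\emph{The value of $c_*$.} Let $h_n(t)=\rho(\e^t)(\e^{2t}-1)^2$ for $t>0$. By Lemma \ref{le:count} these functions are uniformly bounded and converge weakly to $c_*$. Along the flow, $\dot t=-2\sinh t\cos\theta$ and $\dot\theta=-2\cosh t\sin\theta$. For $\psi\in C_c^\infty(0,\infty)$ and $F=\sum_i\psi(t_i)\sinh t_i\cos\theta_i$, this gives
\[
\E\,\mathcal XF=-\frac\pi2\int h_n\psi'\,\dd t.
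\]
Fix a smooth probability density $k$ supported in $(1,2)$, and let $I_n(r)=\int h_n(rt)k(t)\dd t$. For $\varepsilon\leq r\leq1$ choose $\psi'(t)=k(t/r)/r-k(t/2r)/(2r)$. Then $\mathcal N_+(F)\leq Cr^{-a}$, and \eqref{eq:ward} gives $|I_n(r)-I_n(2r)|\leq C(\varepsilon/r)^a$. Since $I_n\to c_*$ uniformly on $[1,2]$, we obtain $I_n(r)=c_*+o(1)+O((\varepsilon/r)^a)$ uniformly on $[\varepsilon,1]$. Using $\rho\leq Cn$ for $t\leq\varepsilon$, we conclude that
\[
\E U=\frac\pi2\int_0^\infty\frac{t\,h_n(t)}{\sinh^2t}\dd t=\frac\pi2\int_\varepsilon^1I_n(r)\frac{\dd r}r+O(1)=\Bigl(\frac{\pi c_*}4+o(1)\Bigr)\log n.
\]
Comparison with \eqref{eq:U} gives $\pi c_*=4/\beta-1$. The mean number of points of $\Pi$ of modulus larger than $t$ is thus $(4/\beta-1)/(t^2-1)$. Its second factorial moment is $O(t^{-4-\beta})$ by Lemma \ref{le:count}, and the tail of $M$ follows.
\end{proof}

\section{Historical comments}\label{se:hist}

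The limit \eqref{eq:CGJ} comes from Kostlan's description of the moduli as independent variables. The Bergman limit was obtained for radial backgrounds in \cite{BG} and for general regular backgrounds in \cite{BGNW}, always at $\beta=2$. In physics, \v Samaj and Trizac \cite{ST} studied planar counter-ions near a charged line. From exact computations on finite systems at $\beta=2,4,6$, they observed a change in the decay of the density at strong coupling. Theorem \ref{th:transition} establishes a transition of this kind for the jellium.

For confining potentials and general $\beta$, localization near the droplet is due to Ameur \cite{Ameur}, and the bound $\rho\leq Cn$ to Thoma \cite{Thoma1,Thoma2}, who also uses the subharmonicity of the intensity. Lemma \ref{le:local} combines an exchange identity of the kind used in \cite{Ameur} with a minimum principle going back to Lieb. Lemma \ref{le:count} is a relative of the overcrowding estimates of \cite{Thoma1}, and Lemma \ref{le:var} is an instance of the inequality used by Mermin \cite{Mermin}.

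Berman \cite{Berman} exploited the positivity of the weight $|\mathcal V|^{\beta-2}$ on $\Sp^n$, for $\beta\leq2$ in our normalization, to prove sharp deviation inequalities. H\"ormander estimates combined with the Vandermonde transform give the Poincar\'e inequality for the Ginibre gas in \cite{Chafai}; see also \cite{Rosenzweig} and the independent work of Suzuki cited there. Lemma \ref{le:HS} is a complex form of the Helffer--Sj\"ostrand representation \cite{HS}, and \eqref{eq:agmon} is Agmon's method. A fluid phase of the plasma is the subject of the recent preprint \cite{BL}, whose methods we have not been able to compare with ours.

\end{document}
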